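\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sparsity in Arbitrary Frames]{Sparsity in Arbitrary Frames: Necessity of Parabolic Scaling and of Square Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shearlets and curvelets are built from parabolic scaling and from group structure. These ingredients are known to be sufficient for sparse wave propagation and for homogeneous approximation, respectively. We prove that they are necessary, for frames on which no structure is imposed.

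Our main result is a converse of the theorem of Cand\`es and Demanet. If the propagators of smooth wave equations are sparse in a frame for $L^2(\R^d)$, $d\ge2$, then locally and up to any given error each frame element is a sum of boundedly many wave packets, each having a frequency $\lambda$, angular width $\lambda^{-1/2}$, and diameter $\lambda^{-1/2}$. We further show that a representation of a connected Lie group whose coefficients vanish at infinity admits a frame with the Homogeneous Approximation Property if and only if it is square integrable on a cocompact amenable subgroup. Finally, on classes invariant under the shearlet group, shearlets are optimally $\ell^p$-sparse among all frames for $1\le p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Kittipoom, Kutyniok, and Lim \cite{KKL} asked what the frame property of a shearlet system forces on the geometry of its parameters, and answered in terms of densities and homogeneous approximation. In their setting the form of the system is given: one generator, the shearlet group, and parabolic scaling.

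In this paper we ask whether that form is itself forced. We start with an arbitrary frame, assume that it has one of the properties for which shearlets are used, and recover the geometry from this assumption alone.

\subsection{Parabolic Scaling: State of the Art}

Parabolic decompositions of phase space are basic to the theory of Fourier integral operators \cite{SSS,Smi}. Cand\`es and Demanet \cite[Thm.~1.1]{CD} proved that the curvelet matrix of a smooth wave propagator is sparse: the $n$th largest entry of each row and column decays faster than any power of $n$. Corresponding results hold for shearlets \cite{GL} and for wave atoms \cite{DY}.

It has been held since then that nothing else can work. Cand\`es and Demanet \cite[Sec.~3.3]{CD} compare scaling laws \emph{width} $\approx$ \emph{length}$^\alpha$ and argue that a packet disperses if it is too isotropic and is distorted by warpings if it is too anisotropic. The necessity of the parabolic balance is also asserted in \cite{Dem,DY}. To our knowledge, all arguments for it start from a prescribed family of wave packets. They leave open whether a frame of a different kind, with chirped, curved, or unstructured elements, might do as well.

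\subsection{Homogeneous Approximation}

The Homogeneous Approximation Property (HAP) says that all members of a group orbit can be approximated with the same number of frame elements. It was established for Gabor frames \cite{RS}, for wavelet and shearlet frames with suitable generators \cite{HK,KKL}, and for coherent frames of square integrable representations \cite{Gro}. In the other direction, for an amenable group a \emph{coherent} Bessel system over a relatively dense set forces square integrability \cite[Rem.~3.7]{EV}. This does not cover frames which lie outside a single orbit. For the full affine group, which is proposed for study in \cite{KKL} and is not square integrable on $L^2(\R^d)$ when $d\ge2$, those are the frames one has to consider.

\subsection{A Geometric Analysis without Parameters}

Free waves and parabolic bendings give two abelian groups of operators, and both have their spectrum on a quadratic cone. We show that an orbit which is compressible in \emph{any} Bessel sequence has a spectrum of almost maximal additive energy. Such a spectrum contains many additive cubes, and near a quadratic cone every cube of high dimension has an almost null edge. This produces the exponent $1/2$.

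The level set argument which we use is familiar from near extremizers of Young's inequality \cite{Fou}, and the counting of cubes is standard in additive combinatorics \cite{Gow,TV}. For homogeneous approximation we use averaging over an amenable group, an idea from the Hunt--Stein theorem in statistics \cite{BM}.

\subsection{Main Contributions}

Theorem \ref{theo:main} shows that every frame which sparsifies wave propagation consists, locally and up to any prescribed error, of bounded sums of parabolic packets. It rests on Theorem \ref{theo:quant}, which treats a single function and has polynomial bounds.

Theorem \ref{theo:hap} characterizes the existence of a frame with the HAP. In particular, there is no such frame for the full affine group when $d\ge2$, and there is one for the volume preserving affine group exactly when $d=2$.

Theorem \ref{theo:shearlet} shows that no frame is sparser than shearlets along orbits of the shearlet group in the $\ell^p$ sense, $1\le p<2$, and that there is only one invariant notion of $\ell^1$-sparsity.

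\subsection{Future Horizons}

\begin{itemize}
\item \emph{Radial Profiles.} Curvelets and wave atoms are both parabolic packets, but they divide a frequency wedge differently in the radial direction. We do not classify the radial profiles which can occur.
\item \emph{Exponents below One.} The proof of Theorem \ref{theo:shearlet} uses convexity and gives no information for $p<1$.
\end{itemize}

\subsection{Outline}

Section \ref{sec:notions} fixes the notions of sparsity and of a packet. Section \ref{sec:geometry} analyzes compressible orbits of abelian groups, and Section \ref{sec:waves} applies this to wave propagation. Section \ref{sec:hap} treats the HAP, and Section \ref{sec:examples} contains the applications to wavelets and shearlets. Three technical proofs are collected in Section \ref{sec:proofs}.

\section{Compressibility and Parabolic Packets}\label{sec:notions}

Throughout, $d\ge2$, $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $B_r$ is the ball of radius $r$ about the origin, and $\lambda$ ranges over $\{1,2,4,\dots\}$. Unmarked norms of vectors are Hilbert space norms. The constants $c,C>0$ may change from line to line.

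\subsection{Compressible Sets}

Let $\Phi=(\varphi_i)_{i\in\mathbb N}$ be a Bessel sequence. Multiplying it by a constant, we always assume that $\sum_i|\ip{h}{\varphi_i}|^2\le\|h\|^2$ for all $h$. In particular, $\|\varphi_i\|\le1$. Put
\[
e_N(h)=\inf\Big\{\Big\|h-\sum_ic_i\varphi_i\Big\|:\sum_i|c_i|\le N\Big\},
\qquad \|h\|_\Phi=\sup_i|\ip{h}{\varphi_i}|.
\]
These quantities are related by
\begin{equation}\label{eq:dual}
|\ip{h}{h'}|\le e_N(h)\|h'\|+N\|h'\|_\Phi .
\end{equation}

\begin{definition}
A bounded set $\cC$ is \emph{compressible} in $\Phi$ if $\sup_{h\in\cC}e_N(h)\to0$ as $N\to\infty$. We denote by $\cA(\Phi)$ the set of bounded operators $T$ for which $\{T\varphi_j\}_j$ is compressible in $\Phi$.
\end{definition}

This is a weak form of sparsity, since no rate is required. For a Parseval frame, $T\in\cA(\Phi)$ as soon as the columns of the matrix $(\ip{T\varphi_j}{\varphi_i})$ are bounded in $\ell^p$ for some $p<2$.

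\begin{lem}\label{lem:algebra}
If $\Phi$ is a frame, then $\cA(\Phi)$ is a norm closed algebra which contains the identity and the compact operators. Its elements map compressible sets to compressible sets.
\end{lem}

\begin{proof}
We have $e_{NN'}(Th)\le\|T\|e_N(h)+N\sup_je_{N'}(T\varphi_j)$. This gives the last claim and closure under products. Closure under linear combinations and norm limits is clear. The functions $e_N$ are $1$-Lipschitz and tend to zero pointwise, hence uniformly on compact sets.
\end{proof}

\subsection{Parabolic Packets}

For $\theta\in S^{d-1}$, let $W(1,\theta)=\{|\xi|\le2\}$ and
\[
W(\lambda,\theta)=\big\{\xi:\lambda/2\le|\xi|\le2\lambda,\ \big|\xi/|\xi|-\theta\big|\le\lambda^{-1/2}\big\},\qquad\lambda\ge2 .
\]
Fix an integer $\ell\ge1$, as large as desired, and put $w_{\lambda,x_0}(x)=(1+\lambda^{1/2}|x-x_0|)^\ell$.

\begin{definition}
A function $g\in L^2(\R^d)$ is a \emph{parabolic packet} if, for some $\lambda$, $\theta$, and $x_0$,
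\[
\supp\hat g\subset W(\lambda,\theta)\qquad\text{and}\qquad\|w_{\lambda,x_0}\,g\|\le1 .
\]
We write $\cP_M$ for the set of linear combinations of at most $M$ parabolic packets with coefficients of modulus at most $M$.
\end{definition}

We will use the second dyadic decomposition (see \cite{SSS}). This is a smooth partition of unity $\sum p_{\lambda,\theta}=1$ with $p_{\lambda,\theta}\ge0$, $\supp p_{\lambda,\theta}\subset W(\lambda,\theta)$, and $|\partial^\beta p_{\lambda,\theta}|\le C_\beta\lambda^{-|\beta|/2}$, where for each $\lambda$ the directions $\theta$ are $c\lambda^{-1/2}$-separated. We call the corresponding sets $W(\lambda,\theta)$ \emph{wedges}. Each wedge meets boundedly many others. The Plancherel and Leibniz formulas give
\begin{equation}\label{eq:packet}
\|w_{\lambda,x_0}\,p_{\lambda,\theta}(D)h\|\le C\|w_{\lambda,x_0}\,h\|.
\end{equation}

\section{Geometry of Compressible Orbits}\label{sec:geometry}

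Let $X$ be a $\sigma$-finite measure space, let $\omega:X\to\R^k$ be measurable, and let $\Phi$ be a Bessel sequence in $L^2(X)$. Define
\[
U_zf=e^{2\pi iz\cdot\omega}f,\qquad I(f)=\int_Z\|U_zf\|_\Phi\,dz,\qquad Z=[-\tfrac12,\tfrac12]^k .
\]
The functional $I$ is subadditive, and $I(f)\le\|f\|$. By the \emph{mass} of $f$ on a set we mean the integral of $|f|^2$ over it.

\subsection{Additive Structure}

For a finite set $A\subset\Z^k$, an \emph{$m$-cube in $A$} is a tuple $(n,h_1,\dots,h_m)$ such that $n+\sum_{a\in S}h_a\in A$ for all $S\subset\{1,\dots,m\}$. Let $\square_m(A)$ be their number. Then $\square_m(A)\le|A|^{m+1}$, and $\square_2(A)$ is the additive energy, that is, the number of solutions of $n_1+n_2=n_3+n_4$ in $A$.

The first lemma removes $\Phi$ from the problem, and the second passes from energy to cubes. Both are proved in Subsection \ref{subsec:proofs3}.

\begin{lem}\label{lem:energy}
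Let $\|f\|\le1$ and $I(f)\ge\delta>0$. For $n\in\Z^k$, let $\mu(n)$ be the mass of $f$ on $\omega^{-1}(n+[0,1)^k)$. Then there is a finite nonempty set $A\subset\Z^k$ such that, with $\kappa=c(k)\delta^{32}$,
\[
\square_2(A)\ge\kappa|A|^3\qquad\text{and}\qquad\mu(n)\ge\kappa/|A|\quad\text{for all }n\in A.
\]
\end{lem}

\begin{lem}\label{lem:cubes}
For each $m\ge2$ there are $c_m,C_m>0$ such that $\square_2(A)\ge\kappa|A|^3$ implies $\square_m(A)\ge c_m\kappa^{C_m}|A|^{m+1}$.
\end{lem}

\subsection{Spectra on a Quadratic Cone}

Now let $Q$ be a real quadratic form on $\R^k$ with $Q(\omega(x))=0$ for all $x\in X$. We call $X_\lambda=\{\lambda\le1+|\omega|<2\lambda\}$ a \emph{shell}. A \emph{cell} is a set of the form
\[
\{x\in X_\lambda:|Q(\omega(x)-\omega(x_0))|\le C_0\lambda\},\qquad x_0\in X_\lambda,
\]
where $C_0$ is a sufficiently large constant depending only on $k$ and $Q$.

\begin{prop}\label{prop:cone}
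There are $C,\gamma>0$, depending only on $k$ and $Q$, with the following property. If $\|f\|\le1$ and $f$ has mass at most $\tau$ on every cell, then $I(f)\le C\tau^\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: One shell carries large mass.} Let $\delta=I(f)>0$, and take $A$ and $\kappa$ from Lemma \ref{lem:energy}. Call $n,n'$ comparable if $1+|n|$ and $1+|n'|$ differ by a factor of at most $3$. In each solution of $n_1+n_2=n_3+n_4$, the two entries of largest norm are comparable. Prescribing two entries leaves at most $|A|$ solutions. So $A$ contains at least $\kappa|A|^2/6$ comparable ordered pairs, and some $n_0$ is comparable with at least $\kappa|A|/6$ elements of $A$. These account for mass at least $\kappa^2/6$, which lies in boundedly many shells. Thus
\begin{equation}\label{eq:shell}
I(f)\le C\tau_0^{1/64}\quad\text{if $f$ has mass at most $\tau_0$ on every shell.}
\end{equation}

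\emph{Step 2: Within a shell, one cell carries large mass.} Suppose that $f$ is supported in $X_\lambda$, and let $\delta,A,\kappa$ be as before. Each $n\in A$ has $\mu(n)>0$, so it is within $\sqrt k$ of $\omega(x_n)$ for some $x_n\in X_\lambda$. Hence $|n|\le C\lambda$ and $|Q(n)|\le C\lambda$ on $A$.

Let $m=k+1$, and let $(n,h_1,\dots,h_m)$ be a cube in $A$. For $a\ne b$, the bilinear form of $Q$ satisfies
\[
2Q(h_a,h_b)=Q(n+h_a+h_b)-Q(n+h_a)-Q(n+h_b)+Q(n)=O(\lambda).
\]
The vectors $h_1,\dots,h_m$ are linearly dependent. Dividing a relation by a coefficient of largest modulus, we get $h_a=\sum_{b\ne a}t_bh_b$ with $|t_b|\le1$ for some $a$. Therefore
\[
Q(h_a)=\sum_{b\ne a}t_bQ(h_a,h_b)=O(\lambda).
\]
At most $|A|^{m-1}$ cubes have prescribed $a$, $n$, and $n+h_a$. By Lemma \ref{lem:cubes}, at least $c\kappa^{C_m}|A|^2$ pairs $(n,n')\in A^2$ satisfy $|Q(n-n')|\le C\lambda$. So some $n_0$ has at least $c\kappa^{C_m}|A|$ such partners $n'$. If $C_0$ is large, the cell about $x_{n_0}$ contains $X_\lambda\cap\omega^{-1}(n'+[0,1)^k)$ for each of them, and hence has mass at least $c\kappa^{C_m+1}$. It follows that
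\begin{equation}\label{eq:cell}
I(f)\le C\tau^{\gamma_1},\qquad\gamma_1=\frac1{32(C_m+1)}.
\end{equation}

\emph{Step 3.} For general $f$, at most $1/\tau_0$ shells have mass larger than $\tau_0$. Apply \eqref{eq:cell} on each of them and \eqref{eq:shell} to the remainder. This gives $I(f)\le C\tau_0^{-1}\tau^{\gamma_1}+C\tau_0^{1/64}$, and we choose $\tau_0=\tau^{\gamma_1/2}$.
\end{proof}

\section{Necessary Conditions for Sparse Wave Propagation}\label{sec:waves}

\subsection{Waves and Bendings}

Let $Z=[-\frac12,\frac12]^{d+1}$. For $z=(v,t)\in Z$, with $v\in\R^d$, define the translated free propagator $T^0_z$ by
\[
\widehat{T^0_zf}(\xi)=e^{2\pi iv\cdot\xi}\cos(2\pi t|\xi|)\hat f(\xi).
\]
For a unit vector $\nu$, write $x=s\nu+y$ with $y\in\nu^\perp\cong\R^{d-1}$. For $z=(z_0,z',z_d)\in Z$, with $z'\in\R^{d-1}$, define the \emph{bending}
\[
T^\nu_zf(x)=f\big(x+(z_0+z'\cdot y+z_d|y|^2)\nu\big).
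\]
Fix a set $\cV$ of $d+1$ unit vectors, any $d$ of which are linearly independent. The following result is proved in Subsection \ref{subsec:proofs4}.

\begin{theorem}\label{theo:quant}
Let $\Phi$ be any Bessel sequence in $L^2(\R^d)$, let $N\ge1$ and $0<\epsilon<1$, and let $f$ be supported in $B_\rho$ with $\|f\|\le1$. Suppose that
\[
\int_Ze_N(T^\nu_zf)\,dz\le\epsilon\qquad\text{for all }\nu\in\cV\cup\{0\}.
\]
Then $\dist(f,\cP_M)\le C\epsilon$ for $M=C(N/\epsilon)^\alpha$. Here $\alpha$ depends only on $d$, and $C$ only on $d$, $\ell$, and $\rho$.
\end{theorem}

\subsection{The Converse Theorem}

Let $a(x)$ be a smooth field of real symmetric positive definite matrices which equals the identity outside a compact set, and let $L_a=-\operatorname{div}(a\nabla\,\cdot\,)$. Then $u=\cos(t\sqrt{L_a})f$ solves $\partial_t^2u+L_au=0$ with initial data $(f,0)$.

\begin{definition}
A frame $\Phi$ for $L^2(\R^d)$ \emph{sparsifies wave propagation} if $\cos(t\sqrt{L_a})\in\cA(\Phi)$ for all such $a$ and all $t\in\R$.
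\end{definition}

No uniformity in $a$ or $t$ is assumed, and nothing is assumed about the position of the large matrix entries. This is much less than what \cite{CD} provides for curvelets. We first show, by a time reversal argument, that it implies sparsity of warpings.

\begin{lem}\label{lem:warp}
Let $\Phi$ sparsify wave propagation, and let $F$ be a volume preserving diffeomorphism of $\R^d$ which is the identity outside a ball. Then $R_Fh=h\circ F$ defines an element of $\cA(\Phi)$.
\end{lem}

\begin{proof}
Write $R_F=\mathrm{Id}+K$. Then $\|K\|\le2$ and $K=1_{B_r}K1_{B_r}$ for some $r$. Let $C_t=\cos(t\sqrt{-\Delta})$. For $a=(DF\,DF^T)\circ F^{-1}$ we have $R_F^*C_tR_F=\cos(t\sqrt{L_a})$. Subtracting $C_t$ gives
\begin{equation}\label{eq:difference}
C_tK+K^*C_t+K^*C_tK\in\cA(\Phi).
\end{equation}
For $t>0$, the convolution kernel of $C_t$ is supported in $\{|x|\le t\}$ and is smooth off $\{|x|=t\}$. So, with $S_t=\{x:||x|-t|\le r+1\}$, the operator $(1-1_{S_t})C_t1_{B_r}$ has a bounded, compactly supported kernel and is compact. For $t>2r+1$, the last term in \eqref{eq:difference} is therefore compact and can be dropped. Multiplying on the left by $2C_t$ and using $2C_t^2=\mathrm{Id}+C_{2t}$, we obtain $K+C_{2t}K+2C_tK^*C_t\in\cA(\Phi)$. After another compact modification,
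\[
K+1_{S_{2t}}C_{2t}K+2\cdot1_{S_t}C_tK^*C_t\in\cA(\Phi).
\]
Average this over $n$ times $t$ for which all the sets $S_t$ and $S_{2t}$ are disjoint. The ranges of the error terms are orthogonal, so the average is within $6/\sqrt n$ of $K$. By Lemma \ref{lem:algebra}, $K\in\cA(\Phi)$.
\end{proof}

\begin{theorem}\label{theo:main}
Let $\Phi$ be a frame for $L^2(\R^d)$ which sparsifies wave propagation. Then for all $\chi\in C_c^\infty(\R^d)$ and $\epsilon>0$ there is an $M$ such that
\[
\dist(\chi\varphi_j,\cP_M)\le\epsilon\qquad\text{for all }j.
\]
The same holds with $\{\varphi_j\}_j$ replaced by any set $\cC$ which is compressible in $\Phi$.
\end{theorem}

\begin{proof}
We first note that a map $x\mapsto x+q(y)\nu$, with $q$ a polynomial, agrees on any given ball with a diffeomorphism as in Lemma \ref{lem:warp}. Indeed, choose orthonormal coordinates with $\nu$ as the first axis and a polynomial $H(y)$ with $\partial_2H=q$. Then take the time one flow of the divergence free field $(\partial_2(\zeta H),-\partial_1(\zeta H),0,\dots,0)$, where $\zeta\in C_c^\infty$ equals $1$ on a large ball. Consequently, each translation and each bending agrees on $L^2(B_\rho)$ with an element of $\cA(\Phi)$, for every $\rho$.

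We may assume that $\epsilon<1$, that $\cC$ lies in the unit ball, that $|\chi|\le1$, and that $\supp\chi\subset B_r$. Choose $n\ge\epsilon^{-2}$ disjoint balls $B_r+v_j$, and diffeomorphisms $F_j$ as in Lemma \ref{lem:warp} with $F_j(x)=x+v_j$ on $B_r$. Each $h\in\cC$ has norm at most $\epsilon$ on one of these balls. For the corresponding $j$, put $f_h=\frac12(h-R_{F_j}h)$. Then $\|f_h\|\le1$ and $\|\chi h-2\chi f_h\|\le\epsilon$. The functions $f_h$ are supported in a common ball $B_\rho$, and they form a compressible set by Lemmata \ref{lem:algebra} and \ref{lem:warp}.

It follows that $\{T_z^\nu f_h:h\in\cC\}$ is compressible for each $z\in Z$ and $\nu\in\cV\cup\{0\}$. Thus the functions $z\mapsto\sup_he_N(T^\nu_zf_h)$, which are lower semicontinuous and bounded by $1$, tend to zero pointwise. By dominated convergence their integrals tend to zero. Theorem \ref{theo:quant} now gives an $M'$, independent of $h$, and $g_h\in\cP_{M'}$ with $\|2f_h-g_h\|\le\epsilon$.

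Finally, choose a Schwartz function $\chi'$ with compact spectrum and $\|\chi-\chi'\|_\infty\le\epsilon$. Since $\|g_h\|\le3$, we have $\|\chi h-\chi'g_h\|\le5\epsilon$. If $g$ is a packet of scale $\lambda$, the spectrum of $\chi'g$ meets boundedly many wedges, all of scale comparable to $\lambda$, with bounds depending on $\chi'$ but not on $g$. By \eqref{eq:packet}, $\chi'g_h\in\cP_M$ for an $M$ independent of $h$.
\end{proof}

\section{Existence of Frames with Homogeneous Approximation}\label{sec:hap}

In this section, groups are locally compact and second countable, and $dg$ is left Haar measure. We let $\pi$ be a continuous unitary representation on a separable Hilbert space $\mathcal H$, and write $V_uh(g)=\ip{h}{\pi(g)u}$. We call $\pi$ a \emph{$C_0$-representation} if all functions $V_uh$ vanish at infinity. We call it \emph{square integrable} if it is contained in a multiple of the left regular representation.

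\begin{definition}
A frame $\Phi$ with canonical dual $(\tilde\varphi_i)$ has the \emph{HAP for $\pi$} if for all $f\in\mathcal H$ and $\epsilon>0$ there is an $N$ with the following property. For every $g$ there is a set $S$ of at most $N$ indices such that
\[
\Big\|\pi(g)f-\sum_{i\in S}\ip{\pi(g)f}{\varphi_i}\tilde\varphi_i\Big\|<\epsilon .
\]
\end{definition}

The Strong HAP of \cite{KKL} is the case in which $S$ consists of the parameters in a translated box. Their number is bounded because the upper density is finite. Our definition drops the reference to parameters.

\subsection{The Comparison Lemma}

The next lemma compares an arbitrary Bessel sequence with a coherent system.

\begin{lem}\label{lem:comparison}
Let $\pi$ be a $C_0$-representation of an amenable group $P$, let $\Phi$ be a Bessel sequence, and suppose that $\|\pi(g)f\|_\Phi>\delta>0$ for all $g\in P$. Then there are $u\in\mathcal H$ and $M<\infty$ such that $\ip fu\ge\delta$ and
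\[
\int_P|V_uh(g)|^p\,dg\le M\sup_{g\in P}\sum_i|\ip{\pi(g)h}{\varphi_i}|^p
\qquad(h\in\mathcal H,\ 1\le p<\infty).
\]
\end{lem}

\begin{proof}
Let $E_i=\{g:|\ip{\pi(g)f}{\varphi_i}|>\delta\}$. Choose a compact symmetric neighborhood $K$ of the identity outside which $|V_ff|\le\delta^2/2$. Suppose that $g_1,\dots,g_r\in E_i$ and $g_a^{-1}g_b\notin K$ for $a\ne b$. For suitable unimodular $c_a$,
\[
r^2\delta^2\le\Big\|\sum_ac_a\pi(g_a)f\Big\|^2\le r\|f\|^2+r^2\delta^2/2 ,
\]
so $r\le2\|f\|^2/\delta^2$. For a maximal such family the sets $g_aK$ cover $E_i$. Hence the measures of the $E_i$ have a common bound $M$.

Let $i(g)$ be the least $i$ with $g\in E_i$. Put $u(g)=c(g)\pi(g)^{-1}\varphi_{i(g)}$, with $|c(g)|=1$ chosen so that $\ip f{u(g)}>\delta$. For each $s\in P$, left invariance gives
\begin{equation}\label{eq:field}
\int|\ip h{\pi(g)u(sg)}|^pdg=\int|\ip{\pi(s)h}{\varphi_{i(sg)}}|^pdg\le M\sum_i|\ip{\pi(s)h}{\varphi_i}|^p .
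\end{equation}
By Reiter's characterization of amenability, there are probability measures $m_n$ on $P$ such that, for each $g$, the total variation distance between $m_n$ and its right translate by $g$ tends to zero. Put $u_n(g)=\int u(sg)\,dm_n(s)$. Then $\|u_n(g)\|\le1$ and $\|u_n(g)-u_n(e)\|\to0$. Along a subsequence $u_n(e)$ has a weak limit $u$, and then $u_n(g)\to u$ weakly for every $g$. Clearly $\ip fu\ge\delta$. Now integrate \eqref{eq:field} against $m_n$, and apply Jensen's inequality and Fatou's lemma.
\end{proof}

\subsection{The Characterization}

The following result applies to all amenable groups. It also applies to all connected Lie groups, since these have closed cocompact solvable subgroups.

\begin{theorem}\label{theo:hap}
Let $\pi$ be a $C_0$-representation of $G$, and let $P$ be a closed cocompact amenable subgroup. The following conditions are equivalent.
\begin{enumerate}
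\item[(i)] Some frame for $\mathcal H$ has the HAP for $\pi$.
\item[(ii)] For each $f\ne0$ there is a Bessel sequence $\Phi$ with $\inf_{g\in G}\|\pi(g)f\|_\Phi>0$.
\item[(iii)] The restriction of $\pi$ to $P$ is square integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The orbit of $f$ is compressible in the dual frame, by the Cauchy--Schwarz inequality. Apply \eqref{eq:dual} with $h=h'=\pi(g)f$.

(ii) $\Rightarrow$ (iii). Take a maximal orthogonal family of closed $P$-invariant subspaces which embed in $L^2(P)$, and let $\mathcal H_0$ be the orthogonal complement of their sum. If $0\ne f\in\mathcal H_0$, then Lemma \ref{lem:comparison} with $p=2$ gives a bounded intertwiner $V_u:\mathcal H_0\to L^2(P)$ with $V_uf\ne0$. Its polar decomposition contradicts maximality.

(iii) $\Rightarrow$ (i). Given a frame, call $f$ \emph{good} if, for each $\epsilon$, the coefficient sequences of its $P$-orbit are within $\epsilon$ in $\ell^2$ of sequences with boundedly many nonzero entries. The good vectors form a closed subspace.

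Consider first the left regular representation $L$. Let $O\subset P$ be a symmetric, open, relatively compact neighborhood of $e$, and let $\{p_j\}$ be maximal such that the sets $p_jO$ are disjoint. Then the sets $p_jO^2$ cover $P$. Comparing measures shows that, for compact $K$, the number of $p_j$ in $gK$ is bounded uniformly in $g$. So, if $(b_n)$ is an orthonormal basis of $L^2(O^2)$, the functions $L(p_j)b_n$ form a frame for $L^2(P)$. For $f\in C_c(P)$, the coefficient
\[
\ip{L(g)f}{L(p_j)b_n}=\ip{L(p_j^{-1}g)f}{b_n}
\]
vanishes unless $p_j^{-1}g$ lies in a fixed compact set $K$. This leaves boundedly many $j$. The tails in $n$ are uniformly small because $L(K)f$ is compact. Hence $f$ is good, and so is every vector of $L^2(P)$.

For a multiple of $L$, take the union of these frames and project it onto the invariant subspace $\mathcal H$. All vectors of $\mathcal H$ are good for the resulting frame. Finally, $G=PK'$ with $K'$ compact. Approximating $\pi(K')f$ by a finite set gives the HAP for $G$.
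\end{proof}

\section{Analysis of Various Classes of Systems}\label{sec:examples}

\subsection{Irregular Wavelet Systems}

For $A\in GL(d,\R)$ and $b\in\R^d$, let $\psi_{A,b}=|\det A|^{1/2}\psi(A(\cdot-b))$, and let $s_1\ge\dots\ge s_d$ be the singular values of $A$. For such systems Theorem \ref{theo:main} yields exactly the scaling law of shearlets, whatever the generator.

\begin{corollary}
Let $0\ne\psi\in L^2(\R^d)$, and let $\Lambda$ be a set of pairs $(A,b)$ on which $\|A^{-1}\|$ and $|b|$ are bounded. Suppose that $\{\psi_{A,b}\}_{(A,b)\in\Lambda}$ is contained in, or merely compressible in, a frame which sparsifies wave propagation. Then, uniformly on $\Lambda$,
\[
c\sqrt{s_1}\le s_d\le s_2\le C\sqrt{s_1}.
\]
\end{corollary}

\begin{proof}
Let $\|\psi\|=1$. A single cutoff $\chi$ satisfies $\|f-\chi f\|\le1/4$ for all $f=\psi_{A,b}$. By Theorem \ref{theo:main}, there is a $\delta>0$ such that each $f$ satisfies $|\ip fg|\ge\delta$ for some packet $g$, with parameters $(\lambda,\theta,x_0)$, say. So $\hat f$ has norm at least $\delta$ on $W=W(\lambda,\theta)$, and $f$ has norm at least $\delta/2$ on the ball $B$ of radius $2\delta^{-1}\lambda^{-1/2}$ about $x_0$.

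There is a $c>0$ such that a set on which $\psi$ or $\hat\psi$ has norm at least $\delta/2$ lies neither in a slab of width $c$ nor outside $B_{1/c}$. The set $A(B-b)$ lies in a slab of width $Cs_d\lambda^{-1/2}$, so $s_d\ge c\lambda^{1/2}$. The set $A^{-T}W$ lies in a slab of width $4\lambda/s_1$, so $s_1\le C\lambda$. For $\lambda\ge2$ its points have norm at least $\lambda/(2s_1)$, so $\lambda\le Cs_1$. For $\lambda=1$ this holds by hypothesis.

Finally, there is a unit vector $v$ with $|A^{-1}v|\le1/s_2$ and $A^{-1}v\perp\theta$. Since $W$ is within $2\lambda^{1/2}$ of $\R\theta$, we have $|v\cdot A^{-T}\xi|\le2\lambda^{1/2}/s_2$ on $W$. Hence $s_2\le C\lambda^{1/2}$.
\end{proof}

\subsection{Dilation Groups}

For a closed subgroup $H\subset GL(d,\R)$, let $\R^d\rtimes H$ act on $L^2(\R^d)$ by $\pi(b,A)f=|\det A|^{-1/2}f(A^{-1}(\cdot-b))$. This is a $C_0$-representation. Indeed, the Gaussian $u=e^{-\pi|x|^2}$ is cyclic, $|V_uu(b,A)|\le\prod_j(s_j+s_j^{-1})^{-1/2}$, and $V_uu(b,A)\to0$ as $b\to\infty$, locally uniformly in $A$. The integral in the next result, and its relation to stabilizers, are classical \cite{LWWW}.

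\begin{corollary}
Let $H_0$ be a closed cocompact amenable subgroup of $H$. A frame with the HAP for $\R^d\rtimes H$ exists if and only if some $u\in L^2(\R^d)$ satisfies
\[
0<m_u(\xi):=\int_{H_0}|\hat u(A^T\xi)|^2\,dA\le1\qquad\text{for almost all }\xi .
\]
There is no such frame for $H=GL(d,\R)$. For $H=SL(d,\R)$ there is one if and only if $d=2$.
\end{corollary}

\begin{proof}
On $P=\R^d\rtimes H_0$, Plancherel's formula gives $\|V_uh\|^2=\int|\hat h|^2m_u$. If $u$ is as stated, $V_u$ is a bounded injective intertwiner, and Theorem \ref{theo:hap}(iii) follows by polar decomposition.

Conversely, assume the HAP, and let $(u_n)$ be dense in $\{u:m_u\le1\text{ a.e.}\}$. By Theorem \ref{theo:hap}(ii) and Lemma \ref{lem:comparison}, no nonzero vector is orthogonal to all $u_n$. Define $u$ by $|\hat u|^2=\sum_{n\ge1}2^{-n}(1+\|u_n\|^2)^{-1}|\hat u_n|^2$. Then $m_u\le1$. If $\hat h$ is supported in $\{m_u=0\}$, then $V_{u_n}h=0$ for all $n$, so $h=0$. Thus $m_u>0$ almost everywhere.

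The integrand of $m_u(\xi)$ is left invariant under the stabilizer of $\xi$. So $m_u(\xi)\in\{0,\infty\}$ if this stabilizer is not compact. That happens for almost all $\xi$ for the solvable groups given by
\begin{align*}
A^T\xi&=(\xi_1,\ a\xi_2+t\xi_1),\quad a>0,\ t\in\R,&&(d=2),\\
A^T\xi&=(\xi_1,\dots,\xi_{d-1},\ \xi_d+t_1\xi_1+t_2\xi_2),\quad t_1,t_2\in\R,&&(d\ge3).
\end{align*}
Since the HAP passes to subgroups, this proves the negative claims. For $SL(2,\R)$, take the cocompact group $A^T\xi=(a\xi_1,\ t\xi_1+\xi_2/a)$, $a>0$. It acts simply transitively on each of the half planes $\pm\xi_1>0$, so $m_u$ is constant on each. Both constants are finite and positive if $\hat u\in C_c(\{\xi_1\ne0\})$ vanishes identically on neither half plane.
\end{proof}

\subsection{Optimality and Uniqueness of Shearlets}

As in \cite{KKL}, the shearlet group $\mathbb S$ acts on $L^2(\R^2)$ by
\[
\sigma(a,s,t)f(x)=a^{3/4}f(S_sA_ax-t),\qquad
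S_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad A_a=\begin{pmatrix}a&0\\0&\sqrt a\end{pmatrix}.
\]
Its left Haar measure is $dg=a^{-1}da\,ds\,dt$, and $\int F(g\cdot(a',s',t'))\,dg=a'^{-2}\int F(g)\,dg$. It is a closed solvable subgroup of the affine group, so Lemma \ref{lem:comparison} applies to $\sigma$.

Let $h_\pm$ be the part of $h$ with spectrum in $\{\pm\xi_1>0\}$, and let $\cD_\pm$ consist of the $v$ with $\hat v\in C_c^\infty(\{\pm\xi_1>0\})$. For $v\in\cD_\pm$ and $u\in L^2$, put $[u,v]=\int\hat u\,\overline{\hat v}\,\xi_1^{-2}d\xi$. Fix $\psi=\psi_++\psi_-$ with $\psi_\pm\in\cD_\pm$ and $[\psi_\pm,\psi_\pm]=1$. Then $\|V_\psi h\|_{L^p(\mathbb S)}$ is the shearlet coorbit norm, which measures $\ell^p$-sparsity in shearlet frames \cite{DKST}. For an arbitrary frame $\Phi$, set
\[
\|h\|_{\Phi,p}^*=\sup_{g\in\mathbb S}\Big(\sum_i|\ip{\sigma(g)h}{\varphi_i}|^p\Big)^{1/p}\in[0,\infty].
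\]

\begin{theorem}\label{theo:shearlet}
Let $\Phi$ be any frame for $L^2(\R^2)$.
\begin{enumerate}
\item[(i)] For $1\le p<2$ there is a $C$ with $\|V_\psi h\|_{L^p}\le C\|h\|^*_{\Phi,p}$ for all $h\in L^2(\R^2)$.
\item[(ii)] If $\|h\|^*_{\Phi,1}$ is finite on a dense set, then it is equivalent to $\|V_\psi h\|_{L^1}$ on $L^2(\R^2)$.
\end{enumerate}
\end{theorem}

By (i), an $\mathbb S$-invariant class which is uniformly $\ell^p$-sparse in some frame is uniformly $\ell^p$-sparse in shearlets. By (ii), if the $\ell^1$-norm of the coefficients in a frame is densely defined and $\mathbb S$-invariant up to a constant, then it is equivalent to the shearlet norm. The upper bound in (ii) is the classical minimality argument \cite{Fei,FG}; the lower bound is the new part.

\begin{proof}
For $v\in\cD_\pm$, Plancherel's formula in $t$ and the substitution $(a,s)\mapsto(S_sA_a)^{-T}\xi$ give the usual reproducing formula
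\begin{equation}\label{eq:repro}
\int_{\mathbb S}V_vh(g)\,\sigma(g)u\,dg=[u,v]\,h_\pm .
\end{equation}
It holds weakly if one of $h,u$ is in $\cD_\pm$ and the other in $L^2$. The function $V_v\psi_\pm$ has compact support in $(a,s)$ and decays rapidly in $t$.

Suppose that $u_\pm\ne0$. Choose $v\in\cD_\pm$ with $[u,v]=1$. Then $\psi_\pm=\int F(g)\sigma(g)u\,dg$ with $F=V_v\psi_\pm$, and $V_{\psi_\pm}h(g)=\int\overline{F(g')}\,V_uh(gg')\,dg'$. Minkowski's inequality gives
\begin{equation}\label{eq:window}
\|\psi_\pm\|^*_{\Phi,p}\le C_u\|u\|^*_{\Phi,p},\qquad
\|V_{\psi_\pm}h\|_{L^p}\le C_u\|V_uh\|_{L^p}\quad\text{for all }h.
\end{equation}

(i). Fix a sign. If $\|\psi_\pm\|^*_{\Phi,p}=\infty$, then by \eqref{eq:window} every $h$ with $\|h\|^*_{\Phi,p}<\infty$ has $h_\pm=0$, and so $V_{\psi_\pm}h=0$. Otherwise, the lower frame bound gives
\[
c\le\sum_i|\ip{\sigma(g)\psi_\pm}{\varphi_i}|^2\le\|\sigma(g)\psi_\pm\|_\Phi^{2-p}\big(\|\psi_\pm\|^*_{\Phi,p}\big)^p
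\]
for all $g$. Lemma \ref{lem:comparison} with $f=\psi_\pm$ yields a $u$ with $u_\pm\ne0$ and $\|V_uh\|_{L^p}\le C\|h\|^*_{\Phi,p}$. Now use \eqref{eq:window}, and add the estimates for the two signs.

(ii). By density and \eqref{eq:window}, both numbers $\|\psi_\pm\|^*_{\Phi,1}$ are finite. Formula \eqref{eq:repro} with $u=v=\psi_\pm$ gives $\|h\|^*_{\Phi,1}\le C\sum_\pm\|V_{\psi_\pm}h\|_{L^1}$. This is at most $C\|V_\psi h\|_{L^1}$, by \eqref{eq:window} with $u=\psi$. The reverse inequality is (i).
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results from Section \ref{sec:geometry}}\label{subsec:proofs3}

\subsubsection{Proof of Lemma \ref{lem:energy}}

Write $\omega(x)=n(x)+r(x)$ with $n(x)\in\Z^k$ and $r(x)\in[0,1)^k$. Then
\[
U_zf=\sum_\beta\frac{(2\pi iz)^\beta}{\beta!}\,e^{2\pi iz\cdot n(\cdot)}r^\beta f .
\]
For $z\in Z$ the scalar factors are bounded by $\pi^{|\beta|}/\beta!$, and these bounds sum to $e^{k\pi}$. Put $K=2e^{k\pi}/\delta$. Then, for some multi-index $\beta$,
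\begin{equation}\label{eq:integer}
\int_Z\|e^{2\pi iz\cdot n(\cdot)}r^\beta f\|_\Phi\,dz\ge2/K .
\end{equation}
Write $r^\beta f=\sum_n\sqrt{\mu(n)}\,v_n$, where $v_n$ is supported in $\{x:n(x)=n\}$ and $\|v_n\|\le1$. The numbers $a_i(n)=\ip{v_n}{\varphi_i}$ satisfy
\[
\sum_i|a_i(n)|^2\le1\qquad\text{and}\qquad\sum_n|a_i(n)|^2\le1 .
\]
The integrand in \eqref{eq:integer} is $\sup_i|\sum_n\sqrt{\mu(n)}\,a_i(n)e^{2\pi iz\cdot n}|$. For each $i$, the terms with $|a_i(n)|>K\sqrt{\mu(n)}$ contribute at most $K^{-1}\sum_n|a_i(n)|^2\le1/K$. Put $b_i(n)=0$ for those $n$, and $b_i(n)=\sqrt{\mu(n)}\,a_i(n)$ otherwise. With $\check b(z)=\sum_nb(n)e^{2\pi iz\cdot n}$, we have
\[
|b_i|\le K\mu,\qquad\|b_i\|_1\le1,\qquad\sum_i\|b_i\|_2^2\le1,\qquad\int_Z\sup_i|\check b_i|\ge1/K .
\]
By Jensen's inequality, $\sum_i\|\check b_i\|_{L^4(Z)}^4\ge K^{-4}$. Hence some $b=b_i$ satisfies
\[
t:=\|b\|_2^2>0\qquad\text{and}\qquad\|\check b\|_4^4\ge K^{-4}t .
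\]

Let $L=256K^4$, so that $\|\check b\|_4\ge4(t/L)^{1/4}$, and define
\[
A=\{n:t/L\le|b(n)|\le Lt\}.
\]
The part $b'$ of $b$ on which $|b|>Lt$ has $\|b'\|_1\le1/L$. The part $b''$ on which $|b|<t/L$ has $\|b''\|_2^2\le t/L$. Since $\|\check g\|_4^4\le\|g\|_1^2\|g\|_2^2$ for every sequence $g$, each of these parts contributes at most $(t/L)^{1/4}$ to $\|\check b\|_4$. Therefore
\[
t/L\le\|(b1_A)^\vee\|_4^4\le(Lt)^4\,\square_2(A),
\]
that is, $\square_2(A)\ge L^{-5}t^{-3}$.

From $\|b\|_1\le1$ we get $t\le L/|A|$, and hence $\square_2(A)\ge L^{-8}|A|^3$. From $\square_2(A)\le|A|^3$ we get $t\ge L^{-2}/|A|$, and hence $\mu\ge t/(KL)\ge L^{-4}/|A|$ on $A$. The lemma follows with $\kappa=L^{-8}$. \qed

\subsubsection{Proof of Lemma \ref{lem:cubes}}

We use induction on $m$. Suppose that $\square_m(A)\ge\kappa_m|A|^{m+1}$ with $m\ge2$ and $0<\kappa_m\le1$. Put $\eta=\kappa_m/(2m)$, $A_h=A\cap(A-h)$, and $D=\{h:|A_h|\ge\eta|A|\}$. Since $\sum_h|A_h|=|A|^2$, we have $|D|\le|A|/\eta$.

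For fixed $a$, the number of $m$-cubes with $h_a=h$ is $\square_{m-1}(A_h)\le|A_h|^m$. So the number of $m$-cubes with some $h_a\notin D$ is at most
\[
m\sum_{h\notin D}|A_h|^m\le m\eta^{m-1}|A|^{m+1}\le\tfrac12\kappa_m|A|^{m+1}.
\]
Let $r(h_1,\dots,h_m)$ be the number of $n$ for which $(n,h_1,\dots,h_m)$ is a cube. An $(m+1)$-cube is an ordered pair of $m$-cubes with the same $h_1,\dots,h_m$. By the Cauchy--Schwarz inequality,
\[
\square_{m+1}(A)=\sum r^2\ge|D|^{-m}\Big(\sum_{D^m}r\Big)^2\ge\tfrac14\kappa_m^2\eta^m|A|^{m+2}.
\]
This completes the induction. \qed

\subsection{Proofs of Results from Section \ref{sec:waves}}\label{subsec:proofs4}

\subsubsection{Proof of Theorem \ref{theo:quant}}

We apply Proposition \ref{prop:cone} with $k=d+1$ to two quadratic forms. Let $\gamma$ be the smaller of the two exponents, and put $\tau=(\epsilon^2/N)^{1/\gamma}$.

\emph{Step 1: Waves force localization in direction.}
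We work on the Fourier side, with $\omega(\xi)=(\xi,|\xi|)$ and $Q(\xi,\eta)=|\xi|^2-\eta^2$. Then $T^0_{(v,t)}=\frac12(U_{(v,t)}+U_{(v,-t)})$, and
\[
Q(\omega(\xi)-\omega(\xi'))=|\xi||\xi'|\,\Big|\frac\xi{|\xi|}-\frac{\xi'}{|\xi'|}\Big|^2 .
\]
For large $\lambda$, the frequencies in a cell of $X_\lambda$ therefore have size comparable to $\lambda$, and their directions lie in a cap of radius $C\lambda^{-1/2}$. For bounded $\lambda$, the shell is bounded. So each cell meets at most $C$ wedges.

Call a wedge \emph{heavy} if $\hat f$ has mass larger than $\tau$ on it. There are at most $C/\tau$ heavy wedges. Let $\hat f'$ be the restriction of $\hat f$ to the complement of their union. It has mass at most $C\tau$ on each cell, so $\int_Z\|T^0_zf'\|_\Phi\,dz\le C\tau^\gamma$ by Proposition \ref{prop:cone}. Since $\int_{-1/2}^{1/2}\cos^2(2\pi t|\xi|)\,dt\ge1/4$, inequality \eqref{eq:dual} gives
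\begin{equation}\label{eq:remainder}
\tfrac14\|f'\|^2\le\int_Z\ip{T^0_zf}{T^0_zf'}\,dz\le\epsilon\|f'\|+CN\tau^\gamma=\epsilon\|f'\|+C\epsilon^2 .
\end{equation}
Thus $\|f'\|\le C\epsilon$.

Let $P_\lambda$ be the sum of those $p_{\lambda,\theta}(D)$ whose wedge meets a heavy wedge, and let $P=\sum_\lambda P_\lambda$. Altogether there are at most $C/\tau$ terms. The symbol of $P$ has values in $[0,1]$ and equals $1$ on the heavy wedges, so
\begin{equation}\label{eq:frequency}
\|f-Pf\|\le C\epsilon .
\end{equation}

\emph{Step 2: Bendings force localization in tubes.}
Fix $\nu\in\cV$, and take the Fourier transform of $f(s\nu+y)$ in $s$, with dual variable $\eta$. We work on $X=\R\times\{|y|\le\rho\}$ and project $\Phi$ onto $L^2(X)$. Then $T_z^\nu=U_z$ for $\omega(\eta,y)=(\eta,\eta y,\eta|y|^2)$. The form $Q(\omega_0,\omega',\omega_d)=|\omega'|^2-\omega_0\omega_d$ vanishes on the range of $\omega$, and
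\[
Q(\omega(\eta,y)-\omega(\eta',y'))=\eta\eta'|y-y'|^2 .
\]
Partition $X$ into \emph{tiles} $\{\lambda\le1+|\eta|<2\lambda\}\times q$, where $q$ runs through a grid of cubes of side $\lambda^{-1/2}$, intersected with $\{|y|\le\rho\}$. On $X$ we have $|\eta|\le|\omega|\le C|\eta|$. So, as in Step 1, each cell meets at most $C$ tiles.

Let $f_\nu$ be the part of $f$ on the tiles of mass larger than $\tau$, of which there are at most $1/\tau$. Put $f'_\nu=f-f_\nu$. Since $\ip{T_z^\nu f}{T_z^\nu f_\nu'}=\|f_\nu'\|^2$, the argument of \eqref{eq:remainder} gives $\|f'_\nu\|\le C\epsilon$.

\emph{Step 3: From tubes to balls.}
A nonzero vector is orthogonal to at most $d-1$ elements of $\cV$. Hence there are a constant $c_1>0$ and finitely many $\zeta_j\in C_c^\infty(\{1/4<|\xi|<4\})$ with the following properties: $\sum_j\zeta_j=1$ on $\{1/2\le|\xi|\le2\}$, and for each $j$ two distinct $\nu\in\cV$ satisfy $|\nu\cdot\xi|\ge c_1$ on $\supp\zeta_j$. For $\lambda\ge2$, put $\Gamma_{\lambda,j}=\zeta_j(D/\lambda)$.

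Let $f_{\nu,\lambda}$ be the part of $f_\nu$ with $c_1\lambda\le|\eta|\le4\lambda$. It is supported in a union of at most $1/\tau$ tubes parallel to $\nu$, of radius $C\lambda^{-1/2}$. Let $E_{\lambda,\nu}$ be the $\epsilon^{-1}\lambda^{-1/2}$-neighborhood of this union.

If $\nu$ is one of the two directions belonging to $j$, then $\Gamma_{\lambda,j}f_\nu=\Gamma_{\lambda,j}f_{\nu,\lambda}$. Outside the ball of radius $\epsilon^{-1}\lambda^{-1/2}$, the kernel of $\Gamma_{\lambda,j}$ has $L^1$-norm at most $C\epsilon$. Therefore
\[
\|(1-1_{E_{\lambda,\nu}})\Gamma_{\lambda,j}f\|\le\|\Gamma_{\lambda,j}f_\nu'\|+C\epsilon\|f_{\nu,\lambda}\| .
\]
By bounded overlap in frequency, the squares of the right-hand side sum over $\lambda$ to at most $C\epsilon^2$. Now set
\[
E_\lambda=\bigcup_{\nu\ne\nu'}E_{\lambda,\nu}\cap E_{\lambda,\nu'},\qquad h_\lambda=\sum_j\Gamma_{\lambda,j}f\qquad(\lambda\ge2),
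\]
and $E_1=B_\rho$, $h_1=f$. Using both directions for each $j$, we obtain
\begin{equation}\label{eq:space}
\sum_\lambda\|(1-1_{E_\lambda})h_\lambda\|^2\le C\epsilon^2 .
\end{equation}
Two of the enlarged tubes with different directions meet in a set of diameter at most $C\epsilon^{-1}\lambda^{-1/2}$. So $E_\lambda$ is covered by at most $C\tau^{-2}\epsilon^{-d}$ disjoint cubes of side $\lambda^{-1/2}$.

\emph{Step 4: Conclusion.}
Let $g=\sum_\lambda P_\lambda(1_{E_\lambda}h_\lambda)$. We have $P_\lambda f=P_\lambda h_\lambda$, and the symbols of the $P_\lambda$ have bounded overlap. Thus \eqref{eq:frequency} and \eqref{eq:space} give $\|f-g\|\le C\epsilon$.

The function $g$ is a sum of at most $C\tau^{-3}\epsilon^{-d}$ terms $p_{\lambda,\theta}(D)(1_{q\cap E_\lambda}h_\lambda)$, where $q$ is a cube of side $\lambda^{-1/2}$ and $\|h_\lambda\|\le C$. By \eqref{eq:packet}, each term is a bounded multiple of a parabolic packet centered in $q$. The theorem follows with $\alpha=d+6/\gamma$. \qed

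\end{document}
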